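\documentclass[11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Instantaneous loss of quasiconcavity \\ for the heat equation on a convex ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We give a short proof of the theorem of Chau and Weinkove that the heat flow on an annulus can destroy the quasiconcavity of smooth subharmonic initial data. In our example this happens immediately, and is detected by a first order Taylor expansion in time.
\end{abstract}

\section{Introduction}

Let $\Omega = \Omega_0 \setminus \ov{\Omega}_1$ be a convex ring in $\mathbb{R}^n$. By this we mean that $\Omega_0$ and $\Omega_1$ are smoothly bounded convex domains with $0 \in \Omega_1 \subset\subset \Omega_0 \subset\subset \mathbb{R}^n$. A function $f$ on $\ov{\Omega}$ is \emph{quasiconcave} if
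$$\{ x \in \ov{\Omega} \ | \ f(x) \ge c \} \cup \Omega_1$$
is convex for each real number $c$.

The harmonic function on $\Omega$ equal to $1$ on $\partial \Omega_1$ and to $0$ on $\partial \Omega_0$ is quasiconcave, by work of Gabriel \cite{G} and Lewis \cite{L}. The corresponding parabolic problem is
\begin{equation} \label{heat}
\left\{ \begin{array}{ll} u_t = \Delta u \quad & \textrm{on } \Omega \times (0, \infty), \\
u(\cdot,0) = u_0 \quad & \textrm{on } \Omega, \\
u = 0 \quad & \textrm{on } \partial \Omega_0 \times [0,\infty), \\
u = 1 \quad & \textrm{on } \partial\Omega_1 \times [0,\infty). \end{array} \right.
\end{equation}
For $u_0 \equiv 0$, Borell \cite{Bo} proved that the superlevel sets of $u$ are convex, even as subsets of space-time; see \cite{CMS, CW2} for refinements. Ishige and Salani \cite{IS} found that the heat flow does not preserve quasiconcavity in general. This left open the case of subharmonic data, which had been studied by Diaz and Kawohl \cite{DK}. Following \cite{CW}, we say that $u_0 \in C^{\infty}(\ov{\Omega})$ is \emph{admissible} if
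\begin{equation} \label{adm}
u_0|_{\partial \Omega_1} = 1, \quad u_0|_{\partial \Omega_0} = 0, \quad \textrm{and} \quad x \cdot \nabla u_0 \le 0, \quad \Delta u_0 \ge 0, \quad \Delta u_0 \not\equiv 0 \quad \textrm{on } \Omega.
\end{equation}
Chau and Weinkove \cite[Theorem 1.1]{CW} showed that an admissible quasiconcave function on an annulus can fail to be quasiconcave at some later time $t_0$. We give a simpler proof of their theorem, in which $t_0$ can be any sufficiently small positive time.

\begin{theorem} \label{main}
Let $n \ge 2$, $\Omega_1 = \{ |x|<1 \}$ and $\Omega_0 = \{ |x|<2 \}$. There exists an admissible quasiconcave function $u_0$ on $\ov{\Omega}$ for which the solution $u$ of \eqref{heat} satisfies the following.
\begin{enumerate}
\item[(i)] $u$ is continuous on $\ov{\Omega} \times [0,\infty)$ and smooth on $\Omega \times (0,\infty)$.
\item[(ii)] There is $t_0>0$ such that $u(\cdot, t)$ is not quasiconcave on $\ov{\Omega}$ for any $t \in (0,t_0]$.
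\end{enumerate}
\end{theorem}

The example in \cite{CW} is a weighted sum of a radial function and a function with ellipsoidal level sets. Its analysis uses the monotonicity of solutions in space and in time, a decay estimate for radial subharmonic functions, and a choice of the weight matched to $t_0$. Our argument is local and needs no estimates for the solution.

To see the idea, suppose that on some open subset of the plane $u_0$ depends only on the angle about a point $O$. Its level curves there are segments pointing at $O$. If $\rho$ is the distance to $O$, then along each segment $|\nabla u_0|$ is proportional to $\rho^{-1}$ and $\Delta u_0$ is proportional to $\rho^{-2}$. When $\Delta u_0>0$, the segment starts to move outwards with speed $\Delta u_0/|\nabla u_0|$, a positive multiple of $\rho^{-1}$. This speed is strictly convex in $\rho$, so the midpoint falls behind the chord joining the endpoints. To place such a fan of flat level sets inside the annulus we take
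$$u_0 = \left( \frac{B}{A+B} \right)^k,$$
where $A$ and $B$ are the functions $|x|^2-1$ and $4-|x|^2$, flattened near one point.

Breaking convexity by means of a flat side whose normal speed is not concave is a known device for free boundary problems. Chau and Weinkove used it for the Stefan problem \cite{CW3}, the porous medium equation \cite[Section 6]{CW4} and a droplet model \cite{CW5}, and our last step adapts it to an interior level set. For the heat equation on all of $\mathbb{R}^n$, Ishige, Salani and Takatsu \cite[Proposition 3.2]{IST} obtained immediate loss of quasiconcavity from product solutions. The quasiconcavity of quotients such as $B/(A+B)$ is a standard fact (see \cite{ADSZ}), and so is the use of a large power to gain subharmonicity. What we add is the observation that a quotient of affine functions, being scale invariant, supplies the required speed while fitting easily into admissible data.

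Theorem \ref{main} is proved in Section \ref{section2}. A closing remark extends it to every convex ring.

\section{A counterexample with flat level sets} \label{section2}

Let $\Omega = \{ 1<|x|<2 \} \subset \mathbb{R}^n$ with $n \ge 2$. The only fact about the heat equation that we need is the following standard one, which contains part (i) of Theorem \ref{main}.

\begin{proposition} \label{prop}
For admissible $u_0$, problem \eqref{heat} has a unique solution which is continuous on $\ov{\Omega} \times [0,\infty)$ and smooth on $\Omega \times [0,\infty)$. In particular, for fixed $x \in \Omega$ and $\xi \in \mathbb{R}^n$,
\begin{equation} \label{taylor}
u(x+t\xi, t) = u_0(x) + t \big( \Delta u_0(x) + \xi \cdot \nabla u_0(x) \big) + o(t) \quad \textrm{as } t \to 0^+.
\end{equation}
\end{proposition}

\begin{proof}
For existence, uniqueness, continuity, and smoothness when $t>0$, see \cite[Chapter 3]{F}. We recall why $u$ is smooth up to $t=0$. Given a ball $D \subset\subset \Omega$, choose $f \in C_c^{\infty}(\mathbb{R}^n)$ equal to $u_0$ on $D$. Its Gaussian convolution $v = e^{t\Delta} f$ is smooth on $\mathbb{R}^n \times [0,\infty)$. The difference $u-v$, extended by zero to $t<0$, is a continuous weak solution of the heat equation on $D \times \mathbb{R}$, and hence is smooth.
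\end{proof}

We begin the construction by flattening the defining functions of the two balls.

\begin{lemma} \label{L1}
There are a smooth convex function $A$ and a smooth concave function $B$ on $\mathbb{R}^n$ with the following properties.
\begin{enumerate}
\item[(a)] $A$ is negative in $\Omega_1$, zero on $\partial \Omega_1$ and positive elsewhere, while $B$ is positive in $\Omega_0$, zero on $\partial \Omega_0$ and negative elsewhere.
\item[(b)] Near some point $p \in \Omega$, both $A$ and $B$ are affine, with linearly independent gradients.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta : \mathbb{R} \to \mathbb{R}$ be smooth, convex and nondecreasing, with $\eta(s)$ constant for $s \le 1/16$ and $\eta(s)=s$ for $s \ge 1/9$. For $|y|=3/2$, the function
$$G_y(x) = \eta(|x-y|^2) + 2 x \cdot y - |y|^2$$
is smooth and convex. It is affine with gradient $2y$ on $\{ |x-y|<1/4 \}$, and it equals $|x|^2$ outside the ball $\{ |x-y|<1/3 \} \subset \Omega$. Since $n \ge 2$, we can pick linearly independent $p,q$ of length $3/2$ with $|p-q|<1/4$. Put
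$$A = G_p - 1, \qquad B = 4 - G_q.$$
Then (b) holds. For (a), note that $A$ and $-B$ are convex, are negative at the origin, and vanish on $\partial \Omega_1$ and $\partial \Omega_0$ respectively.
\end{proof}

On $\ov{\Omega}$ the functions $A$ and $B$ are nonnegative and have no common zero, so $\psi = B/(A+B)$ is smooth there. A large power of $\psi$ will be our initial data.

\begin{lemma} \label{L2}
For a sufficiently large integer $k$, the function $u_0 = \psi^k$ is admissible and quasiconcave. Moreover, $\nabla u_0 \neq 0$ and $\Delta u_0>0$ on $\Omega$.
\end{lemma}

\begin{proof}
By (a) we have $\psi=1$ on $\partial \Omega_1$, $\psi=0$ on $\partial \Omega_0$ and $0<\psi<1$ on $\Omega$. Also by (a), for $c \in [0,1]$,
$$\{ x \in \ov{\Omega} \ | \ \psi \ge c \} \cup \Omega_1 = \{ x \in \mathbb{R}^n \ | \ cA - (1-c)B \le 0 \},$$
which is a sublevel set of a convex function. For other values of $c$ the left hand side is $\ov{\Omega}_0$ or $\Omega_1$. Thus $\psi$ is quasiconcave, and so is $\psi^k$.

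Convexity of $A$ and concavity of $B$ give $x \cdot \nabla A \ge A - A(0)$ and $x \cdot \nabla B \le B - B(0)$. Since $A(0)<0<B(0)$, it follows that
$$(A+B)^2 \, x \cdot \nabla \psi = A \, x \cdot \nabla B - B \, x \cdot \nabla A \le A(0) B - B(0) A < 0 \quad \textrm{on } \ov{\Omega}.$$
Hence $x \cdot \nabla u_0<0$ on $\Omega$, and $|\nabla \psi|$ has a positive lower bound on the compact set $\ov{\Omega}$. For large $k$, therefore,
\[
\Delta u_0 = k \psi^{k-2} \big( (k-1) |\nabla \psi|^2 + \psi \Delta \psi \big) > 0 \quad \textrm{on } \Omega. \qedhere
\]
\end{proof}

It remains to compare the solution at three collinear points.

\begin{proof}[Proof of Theorem \ref{main}]
Take $u_0$ from Lemma \ref{L2}. The two affine functions in Lemma \ref{L1}(b) have independent gradients, so they have a common zero $O \in \mathbb{R}^n$. Near $p$, then, $A$ and $B$ are linear functions of $x-O$, and $u_0$ is a homogeneous function of $x-O$ of degree zero. Write $p_s = O + s(p-O)$. By homogeneity there is $\delta \in (0,1)$ such that, for $|s-1| \le \delta$, we have $p_s \in \Omega$ and
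$$u_0(p_s) = u_0(p), \qquad \nabla u_0(p_s) = s^{-1} \nabla u_0(p), \qquad \Delta u_0(p_s) = s^{-2} \Delta u_0(p).$$
Set $\lambda = \Delta u_0(p)>0$. As $\nabla u_0(p) \neq 0$, there is a vector $\xi$ with $\xi \cdot \nabla u_0(p) = -2\lambda$. Now \eqref{taylor} reads
$$u(p_s + t\xi, t) = u_0(p) + \lambda t \, (s^{-2} - 2s^{-1}) + o(t).$$
Subtracting the case $s=1$, we obtain
$$u(p_s + t\xi, t) - u(p+t\xi, t) = \lambda t \, (s^{-1}-1)^2 + o(t).$$
For $s = 1 \pm \delta$ the right hand side is positive for all small $t>0$. For such $t$, the points $X = p_{1-\delta} + t\xi$, $Y = p_{1+\delta} + t\xi$ and their midpoint $Z = p + t\xi$ lie in $\Omega$ and satisfy
$$u(Z,t) < \min \{ u(X,t), u(Y,t) \}.$$
So $u(\cdot,t)$ is not quasiconcave, which proves (ii).
\end{proof}

\begin{remark}
Theorem \ref{main} holds on every convex ring in $\mathbb{R}^n$, $n \ge 2$. Indeed, the shape of $\Omega$ entered only in Lemma \ref{L1}, and the smoothness of $A$ and $B$ was used only on $\ov{\Omega}$. In general, let $\mu_i$ be the Minkowski functional of $\Omega_i$ for $i=0,1$, which is convex, and smooth away from the origin. Fix $p \in \Omega$ and choose affine functions $\ell_i$ with
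$$\ell_i<0 \ \textrm{ on } \ov{\Omega}_i, \qquad \ell_i(p) > \mu_i(p)-1.$$
For $\ell_0$ a negative constant close to zero will do, and for $\ell_1$ a large multiple of an affine function strictly separating $p$ from $\ov{\Omega}_1$. The conditions are open, so we can perturb to make the two gradients independent. Let $\theta$ be smooth, convex and nondecreasing with $\theta(s) = \max \{ s,0 \}$ for $|s| \ge \ve$. For small $\ve>0$, the regularized maximum
$$F_i = \ell_i + \theta(\mu_i - 1 - \ell_i)$$
is a convex function equal to $\ell_i$ near $p$ and to $\mu_i-1$ near $\partial \Omega_i$. By convexity it is negative in $\Omega_i$ and positive outside $\ov{\Omega}_i$. Thus $A=F_1$ and $B=-F_0$ satisfy (a) and (b).
\end{remark}

\end{document}
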